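\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Instant Chaos for Almost Every Initial Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetric steady state bifurcation in $\mathbb R^4$ for which Guckenheimer and Worfolk conjectured the immediate birth of a chaotic hyperbolic set. We prove that, in an open set of one parameter families, the stable equilibrium gives way directly to a transitive singular hyperbolic attractor with sixteen equilibria. The attractor is present at every parameter value just past the bifurcation. Its SRB measure describes Lebesgue almost every trajectory in a fixed neighborhood of the origin. The proof analyzes a return map near a network of circles of equilibria and uses no numerical computation.
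\end{abstract}

\section{Introduction}

In a generic one parameter family of vector fields, a stable equilibrium is lost in a saddle-node or Hopf bifurcation. Symmetry can force several eigenvalues through zero together, and then much more can happen. Guckenheimer and Worfolk \cite{GW92,GW93} found a finite group acting on $\mathbb R^4$ for which numerical integration indicates chaos of arbitrarily small amplitude. Their lectures \cite{GW93} end with the conjecture that an open set of families has chaotic hyperbolic sets immediately after the bifurcation. They called this \emph{instant chaos}.

A horseshoe attracts a set of measure zero, so its presence leaves open what typical trajectories do. Our goal is to show that, for the same group, almost all trajectories can become chaotic at once, with no windows of stable periodic motion. Section~\ref{s:sym} states the result and discusses earlier work. Sections \ref{s:net}--\ref{s:ret} construct a return map from a local passage map and a global map. Sections \ref{s:att} and~\ref{s:unf} derive the attractor and the bifurcation from it.

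\section{Bifurcation With Symmetry}\label{s:sym}

Let $G\subset SO(4)$ be generated by the changes of an even number of signs and by $x\mapsto(x_2,x_3,x_4,-x_1)$. This is the group of \cite{GW92,GW93}, the orientation preserving half of a group studied by Field and Swift \cite{FS}. It has order $32$, contains $-I$, and acts absolutely irreducibly. Write $u_i=x_i^2$, with indices modulo $4$. A $C^\infty$ family $f_\lambda$ of $G$-equivariant vector fields has the expansion
\begin{equation}\label{nf}
\dot x_i=(\alpha+a_1u_i+a_2u_{i+1}+a_3u_{i+2}+a_4u_{i+3})x_i
+(-1)^{i+1}a_5\prod_{j\ne i}x_j+O(|x|^5),
\end{equation}
where $\alpha$ and $a=(a_1,\dots,a_5)$ depend on $\lambda$.

The closest earlier result is due to Worfolk \cite{W}, who obtained horseshoes from an inclination flip of the structurally stable heteroclinic cycles. We claim nothing new about the existence of horseshoes. To our knowledge, the evidence for chaotic \emph{attractors} in (\ref{nf}) has remained numerical.

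Lorenz attractors \cite{ABS,GWi} are known to arise from degenerate homoclinic orbits. This idea of Shilnikov \cite{Sh} was developed by Robinson \cite{Ro}, Rychlik \cite{Ry}, and Ovsyannikov and Turaev \cite{OT}, and it guides our construction. Sandstede and Scheel \cite{SS} found such attractors by breaking the symmetry of homoclinic cycles. Karatetskaia, Kazakov, Safonov and Turaev \cite{KKST} obtained Lorenz attractors, and relatives with two equilibria, from a local bifurcation with $\mathbb Z_4$ symmetry. That bifurcation needs three parameters. Direct transitions to chaotic attractors in one parameter have been studied numerically for piecewise smooth systems \cite{Si}.

We recall some definitions. A compact invariant set of a flow $\phi_t$ is \emph{singular hyperbolic} if its equilibria are hyperbolic and it has a dominated splitting $E^s\oplus E^{cu}$, where $E^s$ is uniformly contracted, $\dim E^{cu}=2$, and area in $E^{cu}$ grows at a uniform exponential rate. An \emph{attractor} is a transitive attracting set. An \emph{SRB measure} is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. By Pesin's formula it has positive entropy. The \emph{basin} of a measure is the set of points whose forward time averages converge to it.

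\begin{theorem}\label{main}
There is an open set $\mathcal A\subset\mathbb R^5$, with $(-1,-1,-1,-1,0)$ in its closure, that has the following property. Let $f_\lambda$ be a $C^\infty$ family of $G$-equivariant vector fields with $\alpha(\lambda_0)=0$, $\alpha'(\lambda_0)>0$ and $a(\lambda_0)\in\mathcal A$. Then there are $\epsilon>0$ and a ball $\mathcal B$ about the origin such that:
\begin{enumerate}
\item For $\lambda_0-\epsilon<\lambda\le\lambda_0$, the origin is stable and attracts all of $\mathcal B$.
\item For every $\lambda\in(\lambda_0,\lambda_0+\epsilon)$, there is a $G$-invariant singular hyperbolic attractor $\Lambda_\lambda$. It contains sixteen equilibria and lies at a distance of order $\sqrt{\lambda-\lambda_0}$ from the origin.
\item $\Lambda_\lambda$ is the support of an ergodic SRB measure whose basin contains Lebesgue almost every point of $\mathcal B$.
\end{enumerate}
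\end{theorem}

The hypotheses are open in the $C^3$ topology on families. The attractor lies in an invariant $3$-sphere, so it is a homoclinic class \cite[Chapter 6]{AP} and contains horseshoes. Thus the theorem includes the conjecture of \cite{GW93}. Our set $\mathcal A$ comes from an asymptotic argument, and we make no claim about the particular parameters explored numerically in \cite{GW92}.

Besides standard invariant manifold theory, we use three results.
\begin{itemize}
\item[(F1)] A singular hyperbolic attracting set of a $C^2$ vector field has finitely many ergodic SRB measures whose basins cover almost all of its basin of attraction \cite{Ar}.
\item[(F2)] Near such a set, $E^s$ extends to a continuous, invariant, contracted bundle. It is tangent to an invariant foliation with absolutely continuous holonomies. The same holds for the induced foliation of a cross section \cite{AM}.
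\item[(F3)] Let $s_1\ge s_2\ge s_3$ be the singular values of $D\phi_t$ for a three-dimensional flow. If $s_3/s_2$ decays at a uniform exponential rate on a compact invariant set, then the set has a dominated splitting whose dominating bundle has dimension two \cite{BG}.
\end{itemize}

\section{A Network of Equilibria}\label{s:net}

Fix $e>0$, and write $\exp$ for the exponential function. For small $\beta,\delta\ge0$ consider the cubic field
\[
Q_i(x)=(\delta u_{i+1}-u_{i+2}+\beta u_{i+3})x_i+(-1)^{i+1}e\prod_{j\ne i}x_j
\]
and its projection $X=Q-\langle Q,x\rangle x$ to the unit sphere $S^3$. We tie $\delta$ to $\beta$ by setting $\delta=\beta U_0$, where $U_0$ is the small root of
\begin{equation}\label{curve}
(\beta-U_0-4\beta U_0)(1+4\beta U_0-\beta U_0^2)=e^2U_0 .
\end{equation}
This root is analytic in $\beta$, and $U_0=\beta/(1+e^2)+O(\beta^2)$. Most of our work goes into the following statement.

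\begin{theorem}\label{sphere}
There are arbitrarily small $\beta>0$ with the following property. Every $G$-equivariant $C^2$ vector field sufficiently $C^1$ close to $X$ has a $G$-invariant singular hyperbolic attractor with sixteen equilibria. The attractor is the support of an ergodic SRB measure whose basin has full Lebesgue measure in $S^3$.
\end{theorem}

Introduce the quantities
\[
\begin{array}{lll}
p=u_1-u_3,& M=2x_1x_3,& S=u_1+u_3=\sqrt{p^2+M^2},\\
q=u_2-u_4,& N=2x_2x_4,& T=u_2+u_4=\sqrt{q^2+N^2}.
\end{array}
\]
The equation $\dot x=Q(x)$ gives
\begin{equation}\label{pq}
\begin{aligned}
\dot p&=(\beta+\delta)pT-(\beta-\delta)qS,&
\dot M&=S(-M+eN)+(\beta+\delta)TM,\\
\dot q&=(\beta+\delta)qS+(\beta-\delta)pT,&
\dot N&=T(-N-eM)+(\beta+\delta)SN.
\end{aligned}
\end{equation}

The set $M=N=0$ in $S^3$ consists of four invariant circles. We call it the \emph{network}. Its eight \emph{vertices}, on the coordinate axes, divide it into sixteen \emph{arcs}. We orient the arcs from the $x_i$ axis to the $x_{i+1}$ axis, so each arc has two predecessors and two successors. Any arc can be reached from any other by taking successors. The group $G$ is transitive on vertices and on arcs. Each arc is fixed by an involution that exchanges its predecessors and exchanges its successors.

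On $S^3$ let $L=|p|+|q|$. Then $L\le1$, with equality exactly on the network. When $\beta=0$ the network consists of equilibria, and (\ref{pq}) gives $\dot p=\dot q=0$ and $\dot S+\dot T=-(M^2+N^2)$. Hence, for $X$ with $\beta=0$,
\begin{equation}\label{lyap}
\dot L=(M^2+N^2)L,\qquad
\operatorname{div}X=\operatorname{div}Q-6\langle Q,x\rangle=-1+3(M^2+N^2).
\end{equation}
Where $L=0$ we have $M^2+N^2=S^2+T^2\ge1/2$. So there is $L_0>0$ such that $\operatorname{div}X>1/4$ on $\{L\le L_0\}$ for all small $\beta$.

Let $\mathcal T=\{L\ge L_1\}$ be a thin tube about the network. For small $\beta$, (\ref{lyap}) shows that $\mathcal T$ is forward invariant and that every trajectory starting in $\{L\ge L_0\}$ enters its interior.

We shall first fix a small number $\eta>0$, then the tube, and then let $\beta\to0$. Until Section~\ref{s:att}, the letters $c,C$ denote positive constants independent of $\beta$, and $o(1)$ refers to $\beta\to0$. A quantity is \emph{moderate} if its size is at most $\exp(C/\beta)$. We use repeatedly that a moderate quantity times $\beta^{c/\beta}$ is $o(1)$.

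\section{Passage Past a Vertex}\label{s:pass}

\subsection{Local Coordinates}

Near the vertex $(1,0,0,0)$ we use the chart $x_1=1$. After a positive change of time, $X$ becomes
\begin{align*}
\dot x_2&=x_2\bigl(\beta-\delta u_2+(1+\delta)u_3-(1+\beta)u_4\bigr)-ex_3x_4(1+u_2),\\
\dot x_3&=x_3\bigl(-1+u_3+(\beta-\delta)(u_2-u_4)\bigr)+ex_2x_4(1-u_3),\\
\dot x_4&=x_4\bigl(\delta-\beta u_4+(1+\beta)u_3-(1+\delta)u_2\bigr)-ex_2x_3(1+u_4).
\end{align*}
At $\beta=0$ the eigenvalues at the vertex are $0,0,-1$. There are therefore a local center manifold and a strong stable foliation, both of any prescribed finite smoothness in the variables and in $\beta$ \cite[Chapter 5]{SSTC}. An invariant cutoff in their construction makes them symmetric. The center manifold is then a graph
\[
x_3=x_2x_4\bigl(e+O(u_2+u_4+\beta)\bigr).
\]

Let $\zeta$ be the difference between the two sides of this equation. Let $(y,z)$ be the values of $(x_2,x_4)$ at the point where the strong stable leaf meets the center manifold. Put $U=z^2$ and $V=y^2$. The equations take the form
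\begin{equation}\label{loc}
\dot z=zf(U,V),\qquad \dot y=yg(U,V),\qquad \dot\zeta=\zeta k(y,z,\zeta),
\end{equation}
\[
f=\delta-\beta U-Vf_1(U,V),\qquad g=\beta-\delta V-Ug_1(U,V).
\]
Here $f_1$ and $g_1$ equal $1+e^2+O(U+V+\beta)$ and have uniformly bounded $C^3$ norms.

We use these coordinates for $U,V,|\zeta|\le4\eta$. For small $\eta$, the $(y,z)$ equations have Lipschitz constant less than $1/10$, the derivative $\partial\dot\zeta/\partial\zeta$ is within $1/10$ of $-1$, and $f_1,g_1,-g_U\ge1+e^2/2$. In particular $g\le\beta$. We carry the coordinates to the other vertices by $G$.

For $\beta>0$ the vertex has eigenvalues $\beta,\delta,-1$. Each incoming arc contains one more equilibrium $\sigma$, at $U=U_0$, with eigenvalue $-2\delta$ along the arc. The transverse linearization there, in $(x_2,x_3)$, is
\[
\begin{pmatrix}\beta-U_0-\delta&-ex_4\\ ex_4&\delta U_0-1-\delta\end{pmatrix}.
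\]
Equation (\ref{curve}) says that its small eigenvalue is $3\delta$. We call these sixteen equilibria the \emph{saddles}. With $W=U-U_0$ we have
\begin{equation}\label{fg}
f=-\beta W-Vf_1,\qquad g=3\delta-Wg_2(U)+O\bigl((\delta+U)V\bigr),\qquad 1\le g_2\le C.
\end{equation}

\begin{lemma}\label{exit}
The region $\Omega=\{U(\beta+V)\le\delta\}$ is forward invariant within the chart. It contains the unstable separatrices of $\sigma$, and in it
\begin{equation}\label{glow}
-W\ge c\min(V,\beta),\qquad g\ge3\delta+|W|/2 .
\end{equation}
No trajectory with $V>0$ stays in the chart forever.
\end{lemma}

\begin{proof}
Where $U(\beta+V)\ge\delta$ we have $\delta-\beta U\le U_0V$, so
\[
\frac12\frac{d}{dt}\ln\bigl(U(\beta+V)\bigr)=f+\frac{Vg}{\beta+V}
\le V(U_0-f_1+1)\le-\frac{e^2}{4}V .
\]
This proves invariance. The closed set $\Omega$ contains points with $V>0$ arbitrarily near $\sigma$, so it contains the separatrices.

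In $\Omega$ we have $-W\ge U_0V/(\beta+V)$ and
\[
(\delta+U)V\le2\delta V/(\beta+V)\le2\beta|W|.
\]
With (\ref{fg}) this gives (\ref{glow}). Thus $V$ grows exponentially in $\Omega$.

Suppose a trajectory with $V>0$ stays in the chart and outside $\Omega$. The first inequality gives $\int V\,dt<\infty$, so $V\to0$. Since $U$ is bounded below and $\dot W=-2U(\beta W+Vf_1)$, also $W\to0$. Then $g\to3\delta>0$, which contradicts $V\to0$.
\end{proof}

\subsection{The Passage Map}

We take the cross sections $\Sigma^{in}=\{U=\eta\}$, with coordinates $(y,\zeta)$, and $\Sigma^{out}=\{V=\eta\}$, with coordinates $(U,\zeta)$. Each has two components, one on each of the corresponding arcs. The local stable manifold of $\sigma$ meets $\Sigma^{in}$ in $y=0$. Let $(U_*,0)$ be the point where a separatrix meets $\Sigma^{out}$.

\begin{lemma}\label{pass}
We have $\exp(-C/\beta)\le U_*\le C\beta^2$. Fix $c_0>0$ and put $\rho=\exp(-c_0/\beta)$. For $0<|y|\le\rho$ and $|\zeta|\le\rho$, the passage map from $\Sigma^{in}$ to $\Sigma^{out}$ is $(y,\zeta)\mapsto(U_*+\psi(|y|),\zeta_{out})$, where, uniformly,
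\[
\psi(|y|)=K|y|^{2/3}(1+o(1)),\qquad \psi'(|y|)=\tfrac23K|y|^{-1/3}(1+o(1)),
\]
\[
|\zeta_{out}|+\|D\zeta_{out}\|\le\exp(-c/\beta^2)\,y^2 .
\]
The coefficient $K$ is continuous in $\beta$, and $\beta^{C/\beta}\le K\le\beta^{c/\beta}$.
\end{lemma}

\begin{proof}
\emph{The separatrix.} Put $s=\ln V$. Where $g>0$, trajectories satisfy
\[
dW/ds=H(W,V),\qquad H=Uf/g .
\]
Write the separatrix as $W=W_*(V)$. Along it $U\le\beta$, $f\ge-CV$ and $g\ge c\beta^2$, so $|W_*|\le CV/\beta$. By (\ref{glow}) we have $g\ge c(\beta^2+\min(V,\beta))$ there. Hence
\begin{equation}\label{ints}
\int_0^\eta\frac{dV}{g}\le\beta\int_0^\eta\frac{dV}{g^2}\le\frac C\beta .
\end{equation}
Since $d\ln U/dV\ge-C/g$, this gives the lower bound for $U_*$. The upper bound holds because the separatrix lies in $\Omega$.

In the strip $0\le W-W_*(V)\le\beta^3$ we still have $g\ge c\beta^2$. The derivatives of $H$ up to order two are therefore $O(\beta^{-C})$ in the strip. Also $H(0,0)=0$ and $H_W(0,0)=-1/3$. Define
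\[
I(s)=\int_{-\infty}^s\bigl(H_W(W_*(V),V)+\tfrac13\bigr)\,d\ln V .
\]
We claim that $|I(s)|\le C/\beta$ for $s\le\ln\eta$. The integrand is $O(\beta^{-C}V)$, so the range $V\le\beta^{n}$ contributes $O(1)$ for a fixed large $n$. On the remaining range we use
\[
|H_W|=\left|\frac{f+Uf_U}{g}-\frac{Ufg_U}{g^2}\right|\le C\Bigl(1+\frac{\beta V}{g^2}\Bigr).
\]
This follows from $|f|\le\beta|W|+CV$, $f_U=-\beta+O(V)$ and $c(\beta^2+|W|)\le g\le\beta$. Now (\ref{ints}) proves the claim.

\emph{The approach to the saddle.} Take $y>0$ and put $W_0=\beta^{1/(10\beta)}$. We follow a trajectory while $W$ decreases from $\eta-U_0$ to $W_0$, using $d\ln V/dW=g/(Uf)$. At $V=0$ the right side is
\[
\frac{g_2}{\beta U}-\frac{3U_0}{UW}.
\]
With this right side the solution is $V=y^2\Pi(W)$, where integration gives
\[
(U/\eta)^{C/\beta}\le\Pi(W)\le(U/\eta)^{1/\beta}(U/W)^3 .
\]
For $W\ge\beta$ it follows that $\Pi/W^2\le8/\beta^2$. For $W_0\le W\le\beta$ it follows that
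\[
\Pi/W^2\le(2\beta/\eta)^{1/\beta}W_0^{-5}\le1 .
\]

As long as $V\le2y^2\Pi$, the ratio $V/W^2$ is thus at most $16\rho^2/\beta^2$. The error made by setting $V=0$, and its derivative with respect to $\ln V$, are then $O(\beta^{-3}V/W^2)=o(1)$. So the inequality $V\le2y^2\Pi$ persists, and the value $V_0$ at $W=W_0$ satisfies
\begin{equation}\label{V0}
V_0=\Pi(W_0)y^2(1+o(1))=o(W_0^2),\qquad \frac{d\ln V_0}{d\ln y}=2+o(1).
\end{equation}

\emph{The departure.} Put $s_0=\ln V_0$ and $\omega=W-W_*(V)$. Then $\omega(s_0)=W_0(1+o(1))$ and $I(s_0)=o(1)$. In the strip,
\[
d\ln\omega/ds=H_W(W_*,V)+O(\beta^{-C}\omega).
\]
As long as the integral of the error term is less than $1$ in size, we have
\[
\omega\le W_0\exp\bigl(C/\beta-(s-s_0)/3\bigr).
\]
This keeps the trajectory in the strip and makes the integral of the error $o(1)$. Consequently $\omega(\ln\eta)=Ky^{2/3}(1+o(1))$, with
\[
K=W_0\bigl(\Pi(W_0)/\eta\bigr)^{1/3}\exp I(\ln\eta).
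\]
This $K$ is continuous in $\beta$ and has the stated bounds.

The derivative of the final value of $W$ with respect to $s_0$ is $-H(W_0,V_0)\exp\int H_W\,ds$, with the integral taken along the trajectory. Since $-H(W_0,V_0)=W_0(1+o(1))/3$, the derivative equals $\omega(\ln\eta)(1+o(1))/3$. With (\ref{V0}) this gives the formula for $\psi'$.

\emph{The strong stable coordinate.} Since $g\le\beta$, the time of flight $t$ is at least $\ln(\eta/y^2)/(2\beta)$. Variations of $(y,z)$ grow at rate at most $1/10$, while $\zeta$ decays at rate at least $9/10$. So $\zeta$ and its derivatives at fixed time are $O(\exp(-4t/5))$. At the exit $g\ge c\beta$, so the derivative of $t$ is $O(\beta^{-1}\exp(t/10))$. Hence
\[
|\zeta_{out}|+\|D\zeta_{out}\|\le C\beta^{-1}\exp(-4t/5)\le C\beta^{-1}(y^2/\eta)^{2/(5\beta)}.
\]
Since $|y|\le\rho$, this implies the stated bound.
\end{proof}

\section{Twisting Along an Arc}\label{s:arc}

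Consider the arc on which $x_1,x_2>0$. Near it we normalize rays by $p+q=1$, and use the coordinates $\theta=q$ and $w=(M,N)$. We work in the part of $\mathcal T$ where $\theta_0\le\theta\le\theta_1$, with $\theta_0=2\eta$ and $\theta_1=1-2\eta$. The two end sections lie in the vertex charts. By (\ref{pq}),
\[
\dot\theta=2pq(\beta p-\delta q)+O(\beta|w|^2),
\]
which lies between $c\beta$ and $C\beta$ if the tube is thin.

We rescale time by a factor $1+O(|w|^2)$ so that $\dot\theta$ does not depend on $w$. Then $\dot w=F(w,\theta,\beta)$, where $F$ is smooth and odd in $w$, and
\begin{equation}\label{F}
F(w,\theta,0)=(1+O(|w|^2))
\begin{pmatrix}\sqrt{p^2+M^2}\,(-M+eN)\\ \sqrt{q^2+N^2}\,(-N-eM)\end{pmatrix}.
\end{equation}
The linear part of (\ref{F}) is
\[
A(\theta)=\begin{pmatrix}-p&ep\\-eq&-q\end{pmatrix},\qquad
\operatorname{tr}A=-1,\qquad\det A=(1+e^2)pq .
\]
It is a stable node near the ends of the arc and a stable focus near $\theta=1/2$.

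We use a standard fact about slowly varying systems \cite{Co}. Suppose the eigenvalues of $A(\theta)$ have real part less than $-r$ on a compact interval. Then solutions of $\dot v=(A(\theta(t))+E(t))v$ decay at rate $r$, with a uniform constant, when $\dot\theta$ and $E$ are small enough.

It follows that every trajectory in $\mathcal T$ that runs from $\theta_0$ to $\theta_1$ arrives with $|w|\le\exp(-c/\beta)$. It then reaches the next $\Sigma^{in}$ in time $O(1/\beta)$, with $|y|$ and $|\zeta|$ decreasing. We fix $c_0$ in Lemma~\ref{pass} so that all these trajectories arrive in $|y|,|\zeta|\le\rho/2$.

Fix one separatrix, and let $\Psi=(\Psi_1,\Psi_2)$ be the \emph{global map} along it, from $\Sigma^{out}$ to the next $\Sigma^{in}$. The flight takes time $O(1/\beta)$, and all our sections are crossed with speed at least $c\beta$. Gronwall's inequality and the lower bound for $U_*$ show that $\Psi$ has moderate $C^2$ norm on a ball of radius $\exp(-C/\beta)$ about $(U_*,0)$. The maps between intermediate sections, and their inverses, likewise have moderate derivatives. Put
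\[
\mu=\Psi_1(U_*,0),\qquad B=\frac{\partial\Psi_1}{\partial U}(U_*,0).
\]
Both are continuous in $\beta>0$. The saddles are joined by connecting orbits when $\mu=0$. The connections have an inclination flip if also $B=0$, and we need to exclude this with a quantitative bound.

\begin{lemma}\label{twist}
There is $C_1$ such that, with $d(\beta)=\exp(-C_1/\beta)$:
\begin{enumerate}
\item[(a)] $|\mu|+|B|\ge2d$ for all small $\beta$;
\item[(b)] each of $\mu\ge d$ and $\mu\le-d$ holds for arbitrarily small $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(t)$ be the separatrix. By Lemma~\ref{pass},
\begin{equation}\label{wsize}
\exp(-C/\beta)\le|w|\le C\beta\qquad\text{for }\theta_0\le\theta\le\theta_1 .
\end{equation}
The center manifold meets $\theta=\theta_0$ in a uniformly smooth curve that is symmetric under $w\mapsto-w$. Let $v$ solve $\dot v=D_wF\,v$, starting with the tangent to this curve at $w$ that points away from $0$. Set
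\[
J=\det(w,v),\qquad \chi=\frac{J}{|w|^3|v|}.
\]
Symmetry of the curve gives $\chi=O(1)$ at $\theta_0$. Differentiation gives
\begin{equation}\label{wron}
\dot J=(\operatorname{tr}D_wF)J+\det(F-D_wF\,w,\,v).
\end{equation}
Here $F-D_wF\,w=-2F_3(w)+O(|w|^5)$, where $F_3$ is the cubic part of $F$.

\emph{Passage through the $1:3$ resonance.} Let $\theta_*<1/2$ satisfy $\det A(\theta_*)=3/16$, so that the eigenvalues there are $-1/4$ and $-3/4$. We take $\eta$ so small that $\theta_0<\theta_*$. Fix $\theta_a$ slightly larger than $\theta_*$.

On $[\theta_0,\theta_a]$ the matrix $A$ has a simple weak eigenvalue $\nu\in(-1/2,0)$, with unit eigenvector $n=(n_1,n_2)$. The directions of $w$ and $v$ start within $o(1)$ of the same choice of $n$. They stay within $o(1)$ of $n$, because this direction attracts the nearby ones. Equation (\ref{wron}) therefore yields
\begin{equation}\label{chi}
\dot\chi=(-1-4\nu+o(1))\chi+\gamma(\theta)+o(1),
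\end{equation}
where $\gamma=2\det(n,F_3(n))$, evaluated at $\beta=0$. The scalar factor in (\ref{F}) adds only a multiple of $n$ to $F_3(n)$. Thus
\[
\gamma=\nu\,n_1n_2\Bigl(\frac{n_2^2}{q^2}-\frac{n_1^2}{p^2}\Bigr).
\]

Now $n_2/n_1=(\nu+p)/(ep)>0$. The numbers $\nu+p$ and $\nu+q$ have product $-e^2pq$ and positive sum. Hence $(\nu+p)^2>e^2pq>e^2q^2$, which gives $n_2/n_1>q/p$. We conclude that $\gamma\le-c$ on the whole interval.

The coefficient $-1-4\nu$ is negative before $\theta_*$ and positive after it. By (\ref{chi}), $\chi$ falls below a small negative constant in bounded time and remains below it. It then grows exponentially in size for a time at least $c/\beta$. Therefore
\begin{equation}\label{big}
|\chi|\ge\exp(c/\beta)\qquad\text{at }\theta_a .
\end{equation}

\emph{The rest of the arc.} On the section $\theta=\theta_1$, the coordinate $y$ of the next vertex chart is a uniformly smooth odd function $y(w)$. At $w=0$ and $\beta=0$ its differential is nonzero, with the strong eigenline of $A(\theta_1)$ as kernel. We claim that, at $\theta_1$,
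\begin{equation}\label{trans}
|y(w)|+|Dy(w)v|/|v|\ge\exp(-C/\beta).
\end{equation}

Choose a fixed narrow cone about the strong eigenline of $A(\theta)$ for $1-\theta_a\le\theta\le\theta_1$. It is backward invariant for small $\beta$, and in it $|w|$ decays at rate at least $2/5$. If $w$ is outside the cone at $\theta_1$, then $|y|\ge c|w|$, and (\ref{trans}) follows from (\ref{wsize}).

Otherwise $w$ lies in the cone on all of $[1-\theta_a,\theta_1]$. Put
\[
\Delta=\exp\int\operatorname{tr}D_wF\,dt,\qquad \Phi=|w|^3|v|/\Delta ,
\]
and note that $\operatorname{tr}D_wF=-1+o(1)$. On $[\theta_a,1-\theta_a]$ both eigenvalues of $A$ have real part less than $-1/4$, so $\Phi$ decays exponentially. It also decays exponentially on $[1-\theta_a,\theta_1]$, where $|w|^3$ decays at rate $6/5$ and $|v|$ grows by at most a bounded factor.

By (\ref{wron}), the derivative of $J/\Delta=\chi\Phi$ is $O(\Phi)$. Its total change after $\theta_a$ is thus at most $C\Phi(\theta_a)$. From (\ref{big}) and $\Phi(\theta_1)\le C\Phi(\theta_a)$ we get $|\chi(\theta_1)|\to\infty$.

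A linear form $\ell$ and unit vectors $b_1,b_2$ in the plane satisfy $\|\ell\|\,|\det(b_1,b_2)|\le|\ell b_1|+|\ell b_2|$. Apply this to $\ell=Dy(w)$ and the directions of $w$ and $v$. Since $\ell w=y(w)+O(|w|^3)$, we obtain
\[
\frac{|y(w)|}{|w|}+\frac{|\ell v|}{|v|}\ge(c|\chi|-C)|w|^2\ge|w|^2 .
\]
This proves (\ref{trans}). The flow from $\theta_1$ to $\Sigma^{in}$ multiplies $y$ by the positive factor $\exp\int g\,dt$. This factor, its reciprocal and its derivative are moderate. So (\ref{trans}) implies (a).

\emph{Winding.} By (\ref{pq}), $w$ crosses the axes $M=0$ and $N=0$ only clockwise. Near $\theta=1/2$ it turns clockwise with speed at least $c$, for a time at least $c/\beta$. Its initial direction converges as $\beta\to0$. Hence its argument at $\theta_1$, lifted along the trajectory, is a continuous function of $\beta$ that tends to $-\infty$. Each of $y(w)\ge c|w|$ and $y(w)\le-c|w|$ therefore occurs for arbitrarily small $\beta$. With (\ref{wsize}) this gives (b).
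\end{proof}

\section{The Return Map}\label{s:ret}

By Lemma~\ref{twist}(b) there are intervals of $\beta$, arbitrarily close to $0$, on which $\mu/d$ runs between $-1$ and $1$ without leaving $[-1,1]$. On such an interval $|B|\ge d$, so $B$ has constant sign. Choose a subinterval on whose interior $\mu B<0$, with $|\mu|=d$ at one end and $\mu=0$ at the other.

The quantity $K|B|\,|\mu|^{-1/3}$ is $o(1)$ at the first end and tends to infinity at the second. We may therefore choose arbitrarily small $\beta$ with
\begin{equation}\label{choice}
\mu B<0,\qquad |B|\ge d,\qquad K|B|=1.8\,|\mu|^{1/3}.
\end{equation}
For these values $|\mu|\le\beta^{c/\beta}$, which is much smaller than $\rho$.

Let $R$ be the union of the squares $|y|,|\zeta|\le\rho$ in the sixteen incoming sections, and put $\xi=y/|\mu|$. The return map $P:(\xi,\zeta)\mapsto(\bar\xi,\bar\zeta)$ sends the two halves $\xi\ne0$ of each square into the squares on the two succeeding arcs.

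We compose Lemma~\ref{pass} with the Taylor expansion of $\Psi$. The quadratic remainder is $o(1)B\psi$, because $1/B$ and $D^2\Psi$ are moderate while $\psi\le\beta^{c/\beta}$. The terms involving $\zeta_{out}$ are also $o(1)B\psi$, because $K\ge\beta^{C/\beta}$. The same comparisons hold for derivatives. By (\ref{choice}), on each half square,
\begin{equation}\label{P}
\bar\xi=\pm\bigl(1.8\,|\xi|^{2/3}(1+o(1))-1\bigr),\qquad
\Bigl|\frac{\partial\bar\xi}{\partial\xi}\Bigr|=1.2\,|\xi|^{-1/3}(1+o(1)).
\end{equation}
For $|\xi|\le2$, the bounds on $\mu$ and $\zeta_{out}$ also give
\begin{equation}\label{DP}
\frac{\partial\bar\zeta}{\partial\xi}=o(1)\frac{\partial\bar\xi}{\partial\xi},\qquad
\frac{\partial\bar\xi}{\partial\zeta}=o(1),\qquad
\frac{\partial\bar\zeta}{\partial\zeta}=o(1).
\end{equation}

The exponent $2/3$ and the coefficient $1.8$ give expansion for $|\xi|\le1.1$, and they also rule out recurrence farther away. Indeed, the maximum of $br^{2/3}-r$ over $r\ge0$ is $4b^3/27$, which is less than $0.9$ for $b=1.81$. So throughout $R$,
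\begin{equation}\label{down}
|\bar\xi|\le\max(1,\,|\xi|-0.1).
\end{equation}

Let $D_j$ be the rectangle $|\xi|\le1.1$, $|\zeta|\le\rho$ on the arc $j$, and let $D=\bigcup D_j$. Let $\Gamma_j\subset D_j$ be the line $\xi=0$. The two separatrices that arrive in $D_j$ meet it at points with $\xi=1$ and $\xi=-1$. We call these points the \emph{tips}. They are the limits of $P$ at the preceding lines $\Gamma_i$, and $G$ permutes all tips transitively.

For small $\beta$ satisfying (\ref{choice}), formulas (\ref{P}) and (\ref{DP}) give the following properties with room to spare.
\begin{itemize}
\item[(R1)] The closure of $P(D)$ lies in the interior of $D$. On each half rectangle, with one choice of sign, $\bigl|\pm\bar\xi-(1.8|\xi|^{2/3}-1)\bigr|<0.01$.
\item[(R2)] $DP$ maps the cone $|d\zeta|\le|d\xi|$ into $|d\zeta|\le|d\xi|/2$. On this cone
\[
|d\bar\xi|\ge\min(10,\,1.19|\xi|^{-1/3})\,|d\xi|\ge1.15\,|d\xi| .
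\]
\end{itemize}

\section{The Attractor}\label{s:att}

We now fix such a $\beta$, and constants may depend on it. Let $\mathcal V$ be the open set swept out in positive time by the interior of $D$ and by small balls about the saddles. Put $\Lambda=\bigcap_{t>0}\overline{\phi_t(\mathcal V)}$. A point of $\Lambda$ lies on the unstable manifold of a saddle, or else its backward trajectory meets $P(D)$ infinitely often. By (R1) we have $\Lambda\subset\mathcal V$. So $\Lambda$ is an attracting set, and its equilibria are the sixteen saddles.

\subsection{Hyperbolicity and Persistence}

\begin{lemma}\label{sh}
$\Lambda$ is singular hyperbolic.
\end{lemma}

\begin{proof}
At $\beta=0$ the network is a compact set of equilibria with trace $-1$ and spectrum in the closed left half plane. So there is a time $t_0$ with $\|D\phi_{t_0}\|<\exp(t_0/4)$ on the network. By continuity, for a thin tube and small $\beta$, the singular values of $D\phi_t$ on $\mathcal T$ satisfy
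\[
s_1\le C\exp(t/4),\qquad s_1s_2s_3\le\exp(-t/2).
\]

Take the plane spanned by $X$ and a vector of the cone at a point of $D$, and follow it forward. In the vertex chart it has bounded slope over the $(y,z)$ plane, since $\zeta$ is the most contracted direction in (\ref{loc}). Its area is thus comparable to that of its projection. The changes of time we have made alter this area only by bounded factors, because the plane contains $X$.

The divergence of the $(y,z)$ equations at a saddle is $3\delta-2\delta>0$. Each return spends a bounded time outside any fixed neighborhood of the saddles. Hence any portion of a return, of duration $t$, multiplies the area by at least $c\exp(ct)$. This includes trajectories that tend to a saddle.

On $D$ we measure the area spanned by $X$ and $v\in TD$ by $|d\xi(v)|$. By (R2), a complete return also multiplies the area by at least $1.15$. A weighted geometric mean of the two bounds gives the factor $\exp(c't)$ for a complete return, with $c'>0$. Concatenating returns, we find $s_1s_2\ge c\exp(c't)$ on the forward orbit of $D$. The same bound holds on its closure, which contains $\Lambda$.

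It follows that
\[
\frac{s_3}{s_2}=\frac{s_1\cdot s_1s_2s_3}{(s_1s_2)^2}\le C\exp(-t/4).
\]
By (F3) there is a dominated splitting $E^s\oplus E^{cu}$. The growth of area in $E^{cu}$ is comparable to $s_1s_2$, and the growth of length in $E^s$ is comparable to $s_3$. The first is exponentially large and the second exponentially small.
\end{proof}

Singular hyperbolicity of an attracting set persists under $C^1$ small perturbations. We keep the same notation for the continuations of all our objects. For an equivariant perturbation we adjust $\xi$ by a $C^1$ small equivariant change, so that the local stable manifolds still meet $D$ in $\xi=0$.

\begin{lemma}\label{robust}
For equivariant vector fields sufficiently $C^1$ close to $X$, properties (R1) and (R2) hold, and $\Lambda$ attracts almost every point of $S^3$.
\end{lemma}

\begin{proof}
Outside any strip about the $\Gamma_j$, the map $P$ varies continuously in the $C^1$ topology. Points in a narrow strip are sent near the tips, so (R1) persists.

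Along $\Gamma_j$ the tangent plane to the stable manifold is spanned by $X$ and $E^s$. Near $\Gamma_j$, the planes spanned by $X$ and vectors of the cone therefore make a definite angle with $E^s$. In a narrow strip the return time is as long as we wish. By domination and area expansion, these planes return arbitrarily close to $E^{cu}$ at a tip, with arbitrarily large gain of area. These estimates are uniform over nearby vector fields. At a tip, $E^{cu}\cap TD$ has small slope for $X$ by (\ref{DP}), and it varies continuously. So (R2) persists.

Next consider a trajectory of $X$ in $\mathcal T$. It reaches a vertex chart. If $y=z=0$ there, it tends to the vertex. If $y=0\ne z$, it tends to a saddle. Otherwise it leaves along an outgoing arc, by Lemma~\ref{exit} and the sign of $\dot\theta$, and it reaches $R$. By (\ref{down}) it then tends to a saddle or enters $D$. So $\Lambda$ attracts all of $\mathcal T$ except the one-dimensional stable manifolds of the vertices.

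This statement persists. A compact fundamental domain of the unstable manifold of a vertex has a neighborhood that enters $\mathcal V$ in bounded time. Hence each vertex has a fixed neighborhood whose points, for all nearby fields, lie in its stable manifold or are attracted to $\Lambda$. By compactness, every trajectory from $\{L\ge L_0\}$ still enters $\mathcal V$ or one of these neighborhoods.

The remaining points have their whole forward trajectories in $\{L\le L_0\}$, where the divergence is bounded below by a positive constant. A forward invariant set on which volume grows exponentially has volume zero.
\end{proof}

\subsection{Transitivity and the SRB Measure}

Fix a $C^2$ vector field as in Lemma~\ref{robust}. A \emph{$u$-curve} is a $C^1$ curve in $D$ tangent to the cone of (R2). Its \emph{width} is the length of its projection to the $\xi$ axis. The following argument adapts the one used for the geometric Lorenz attractor \cite{GWi}.

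\begin{lemma}\label{grow}
Some iterate of any $u$-curve contains a $u$-curve joining a tip to the line $\Gamma_i$ in its rectangle. Further iterates cross $\Gamma_j$ for some arc $j$, and cross the corresponding lines for both successors of $j$.
\end{lemma}

\begin{proof}
If a $u$-curve misses the $\Gamma_j$, then $P$ multiplies its width by at least $1.15$. Otherwise cut it there and keep the wider piece, of width $r$. The image of this piece starts at a tip. If $r\ge0.43$, then by (R1) the image crosses $\xi=0$. If $r<0.43$, then by (R2) the image has width at least
\[
\int_0^r\min(10,\,1.19\,\xi^{-1/3})\,d\xi\ge2.2\,r .
\]
It suffices to check this at $r=0.43$, since the integrand decreases. So the width grows by a factor of at least $1.1$ at each step until the first assertion holds. Since widths are bounded, it must eventually hold.

The image of the curve so obtained runs from a tip, across some $\Gamma_j$, to a point with $|\xi|>0.77$. Both of its halves have width greater than $0.43$. Their images cross $\xi=0$ in the two successors of $j$.
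\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
By (F2), $D$ has an invariant stable foliation whose leaves are uniformly contracted by the iterates of $P$. The lines $\Gamma_j$ are leaves. By (R2) no leaf is tangent to the cone. So the leaves are graphs over $|\zeta|\le\rho$ of width at most $2\rho$, and they are transverse to all $u$-curves. By domination and invariance of the cone, $E^{cu}\cap TD$ lies in the cone at points of $\Lambda\cap D$.

Let $m$ be one of the ergodic SRB measures of (F1). Call a $u$-curve \emph{typical} for $m$ if it lies in the support of $m$ and Lebesgue almost all of its points lie in the basin of $m$. The conditional measures of an SRB measure have positive densities on unstable manifolds, so typical curves exist. Pieces of their iterates are again typical.

Let $\mathcal J(m)$ be the set of arcs $j$ for which a typical curve crosses $\Gamma_j$. We use Hopf's argument. If $j\in\mathcal J(m)\cap\mathcal J(m')$, then the stable holonomy between two such curves near $\Gamma_j$ is absolutely continuous. The basins of $m$ and $m'$ therefore meet, and $m=m'$.

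By Lemma~\ref{grow}, $\mathcal J(m)$ contains an arc $j$ and both its successors. Let $j'$ be any arc of $\mathcal J(m)$, and choose $h\in G$ with $hj=j'$. Then $j'$ also lies in $h\mathcal J(m)=\mathcal J(h_*m)$. So $h_*m=m$, and both successors of $j'$ lie in $\mathcal J(m)$. It follows that $\mathcal J(m)$ contains all sixteen arcs. Thus $m$ is unique and $G$-invariant. By (F1) and Lemma~\ref{robust}, its basin has full measure in $S^3$.

It remains to show that the support of $m$ is $\Lambda$. By Lemma~\ref{grow} and symmetry, the support contains $u$-curves from both tips to $\Gamma_j$ in every $D_j$. In particular it contains the saddles and their separatrices, and it meets every stable leaf between the tips.

Every point of $P(D)$ lies on such a leaf. Indeed, the image of a horizontal segment starting at $\xi=0$ is a $u$-curve. It runs inward from a tip, and by (R1) it goes no farther than $|\xi|=0.93$ on the other side.

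Now suppose $x\in\Lambda\cap D$ has infinitely many backward returns. For each $n$, the leaf through $P^{-n}x$ meets the support of $m$. Applying $P^n$ and letting $n\to\infty$, we see that $x$ is in the support. Hence $\Lambda$ is the support of the ergodic measure $m$, and so it is transitive.
\end{proof}

\section{Unfolding the Bifurcation}\label{s:unf}

We return to $\mathbb R^4$ by means of an invariant sphere, following Field \cite{Fi} and \cite{GW92}.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\beta$ as in Theorem~\ref{sphere}, and consider
\begin{equation}\label{cubic}
\dot x=x-|x|^2x+\kappa Q(x).
\end{equation}
This has the form (\ref{nf}), with $\alpha=1$ and
\[
a=(-1,\,-1+\kappa\delta,\,-1-\kappa,\,-1+\kappa\beta,\,\kappa e).
\]
At $\kappa=0$ the unit sphere consists of equilibria with normal eigenvalue $-2$. By normal hyperbolicity \cite{Fe1,Fe2}, every smooth vector field $C^3$ close to this one has an attracting invariant $C^3$ sphere. The sphere is a radial graph over $S^3$ and varies continuously in the $C^2$ topology. Since the tangential rates are near zero, the projection onto it along stable fibers is a $C^1$ submersion. The sphere is $G$-invariant if the field is equivariant.

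For (\ref{cubic}), the flow on this sphere projects radially to the flow of $\kappa r^2X$, where $r$ is the radius function. As $\kappa\to0$ we have $r\to1$ in $C^2$. So for each small $\kappa>0$, after time is rescaled by $\kappa$, Theorem~\ref{sphere} applies to (\ref{cubic}). It also applies to all smooth equivariant fields in a $C^3$ neighborhood of (\ref{cubic}).

The normal direction is contracted more strongly than any tangential one. Adding it to $E^s$ makes the attractor singular hyperbolic in $\mathbb R^4$. The preimage of a null set under a $C^1$ submersion is null, so almost every point attracted to the sphere lies in the basin of the SRB measure.

Let $\mathcal A$ be the union, over small $\kappa>0$, of sufficiently small open neighborhoods of the coefficient vectors above. Let $f_\lambda$ satisfy the hypotheses. On a small fixed ball $\mathcal B$, for $\lambda$ near $\lambda_0$,
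\[
\alpha|x|^2-2|x|^4\le\langle f_\lambda(x),x\rangle\le\alpha|x|^2-\tfrac12|x|^4 .
\]
For $\lambda\le\lambda_0$ we have $\alpha\le0$, and this proves the first assertion.

For $\lambda>\lambda_0$, divide $x$ by $\sqrt\alpha$ and multiply time by $\alpha$. Every nonzero trajectory from $\mathcal B$ enters the shell $1/2\le|x|\le2$ in the new coordinates. On this shell the rescaled field converges in $C^3$, as $\lambda\to\lambda_0$, to the cubic field with coefficients $a(\lambda_0)$. Hence for every small $\lambda-\lambda_0>0$ the shell is attracted to an invariant sphere to which the preceding discussion applies. This proves the second and third assertions.
\end{proof}

\end{document}
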